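\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathsf D}
\newcommand{\bt}{\mathbf t}
\newcommand{\tg}{\tilde g}

\title{\bf Homoclinic Tubes, Symbolic Dynamics and Diffusion in the Perturbed
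Discrete Nonlinear Schr\"odinger Equation of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the integrable discrete nonlinear Schr\"odinger lattice with
$N\geq3$ sites under a family of Hamiltonian perturbations containing the one
studied by Y.~Li. For every nonzero member of the family, every value of the
frequency parameter, and all but finitely many amplitudes at which the uniform
solution is unstable, we prove that transversal homoclinic tubes exist. The
number of unstable modes is arbitrary, and the evenness constraint can be
dropped. Outside a closed countable set of amplitudes we then construct symbolic
dynamics near the tubes in every dimension, and we prove Arnold diffusion
whenever an elliptic mode is present. The nonvanishing of all the Melnikov
integrals involved is proved analytically.
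\end{abstract}

\tableofcontents

\section{Introduction}

A homoclinic tube is a transversal intersection of the stable and unstable
manifolds of an invariant manifold, of the same dimension as that manifold.
Silnikov \cite{Sil68} introduced such tubes for invariant tori and labelled the
invariant tubes near them by doubly infinite sequences. In a Hamiltonian system
with many degrees of freedom, the natural asymptotic manifold is the center
manifold of an unstable periodic orbit. Two difficulties then arise. One has to
show that the Melnikov integrals do not vanish. Moreover, the center manifold is
only locally invariant, so that repeated excursions along the tube may carry an
orbit out of it.

Li \cite{Li03} studied this problem for the Ablowitz--Ladik lattice \cite{AL76}
under a two-parameter Hamiltonian perturbation. The main theorem of \cite{Li03}
gives a codimension 2 tube when the uniform solution has exactly one unstable
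mode. It holds in an unspecified region of parameters, and the nondegeneracy of
the Melnikov function is read from computed graphs. Symbolic dynamics is
obtained there for $N=3$, and higher dimensions are left open. The shadowing
theorem of \cite{Li03b} concerns invariant tubes and does not address the second
difficulty. In \cite{Li06}, Li obtained Arnold diffusion for $N=3$ under a
time-periodic perturbation, again using computed graphs, and identified the
evaluation of the Melnikov--Arnold integrals as the obstacle in higher
dimensions. Coppini and Santini \cite{CS1,CS2} constructed the two-mode
homoclinic orbits and described their recurrence, with and without
perturbations, by asymptotic methods.

We prove the following for every $N\geq3$, every value of the frequency
parameter, and every nonzero perturbation in a family containing that of
\cite{Li03}.
\begin{enumerate}
\item For all but finitely many unstable amplitudes there is a transversal
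homoclinic tube of codimension $2k$, where $k$ is the number of unstable modes
(Theorem \ref{tube}). Thus the parameter region in the main theorem of
\cite{Li03} can be taken to be any compact set on which the perturbation is
nonzero (Corollary \ref{cor}). Without the evenness constraint there is a tube
of codimension $4k$ (Theorem \ref{noeven}).
\item Outside a closed countable set of amplitudes, a compact invariant set near
the tube has a full shift as a factor. In particular the topological entropy is
positive (Theorem \ref{symb}).
\item For the same amplitudes, if there is an elliptic mode, then orbits starting
arbitrarily near the uniform periodic orbit drift by an amount independent of
the size of the perturbation (Theorem \ref{diff}). This applies to every
$N\geq4$.
\end{enumerate}
The Melnikov integrals are analytic in the amplitude. We continue them to
infinite amplitude, where the homoclinic orbit concentrates at isolated sites
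and the leading terms can be computed. This also works for the integrals
belonging to the elliptic modes, although these modes change type on the way. It
follows that an excursion along the tube displaces every elliptic mode. By
timing the excursions, one can direct the displacement inward, which gives
symbolic dynamics, or outward, which gives diffusion.

Several tools are taken from earlier work. The explicit solutions are obtained
by Hirota's method \cite{Hir71}, applied to this lattice by Narita \cite{Nar90}.
The scattering map is that of \cite{DLS08}. The nested discs of Section 6 follow
the blender constructions of \cite{BD96,NP12}, and the use of Poincar\'e
recurrence in Section 7 is due to Gidea, de la Llave and Seara \cite{GLS20}.

Section 2 formulates the problem. Section 3 treats the integrable lattice, and
Section 4 sets up coordinates and Melnikov integrals. Sections 5, 6 and 7 are on
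the tubes, the symbolic dynamics and the diffusion, and Section 8 concludes.

\section{Formulation of the Problem}

We study
\begin{equation}\label{eq}
i\dot q_n=\rho_n\,\pa H/\pa\bar q_n,\qquad \rho_n=1+|q_n|^2,\qquad H=H_0+\e H_1,
\end{equation}
where
\begin{align*}
H_0&=\sum_{n=0}^{N-1}\big\{\bar q_n(q_{n+1}+q_{n-1})-2(1+\om^2)\ln\rho_n\big\},\\
H_1&=\sum_{n=0}^{N-1}\sum_{m=1}^{m_0}\alpha_m(q_n^m+\bar q_n^m)\ln\rho_n .
\end{align*}
Here $N\geq3$, $\om\geq0$ and $\alpha\in\R^{m_0}\setminus\{0\}$. In the proofs we
may assume $\alpha_{m_0}\ne0$. The equation of \cite{Li03}, with lattice spacing
$h$, is the case $m_0=2$ written in the variables
$(hq,t/h^2,h\om,h\alpha_1,\alpha_2)$. Except in Theorem \ref{noeven}, the phase
space is
\[
\mathcal S=\{q:\ q_{n+N}=q_n,\ q_{-n}=q_n\}\cong\C^{M+1},\qquad M=\lfloor N/2\rfloor,
\]
with symplectic form
$\varpi(\xi,\eta)=2\sum_n\rho_n^{-1}\operatorname{Im}(\bar\xi_n\eta_n)$.
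The plane $\Pi$ of sequences independent of $n$ is invariant for every $\e$. The
function
\[
I=\sum_n\ln\rho_n
\]
generates the rotations $q\mapsto e^{-it}q$ and is conserved when $\e=0$.

Let $W^{c}$, $W^{cu}$, $W^{cs}$ be center, center-unstable and center-stable
manifolds of a periodic orbit, the last two being extended by the flow. As in
\cite{Li03}, a \emph{transversal homoclinic tube} asymptotic to $W^c$ is an
invariant manifold of dimension $\dim W^c$ along which $W^{cu}$ and $W^{cs}$
intersect transversally, outside $W^c$.

\section{Isospectral Theory and Homoclinic Orbits}

In this section $\e=0$.

\subsection{The Uniform Solution}

The solution $q_n=ae^{i(\ga-\Om t)}$, with $\Om=2(a^2-\om^2)$, lies on a circle
$\Ga_0\subset\Pi$. Put $\rho=1+a^2$ and $\be_l=l\pi/N$. The substitution
$q_n=ae^{i(\ga-\Om t)}U_n$, $V_n=\bar U_n$ gives
\begin{equation}\label{UV}
\begin{aligned}
i\dot U_n&=(1+a^2U_nV_n)(U_{n+1}+U_{n-1})-2\rho U_n,\\
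-i\dot V_n&=(1+a^2U_nV_n)(V_{n+1}+V_{n-1})-2\rho V_n .
\end{aligned}
\end{equation}
For $1\le l\le M$, the mode $U_n=1+c\cos2n\be_l$ has linearized equation
$i\dot c=4\,\pa K_l/\pa\bar c$, where
\[
K_l=a^2(\operatorname{Re}c)^2-\rho\sin^2\be_l\,|c|^2 .
\]
Its exponents are $\pm\sg_l$, where
\[
\sg_l=2a^2\sin2\vp_l,\qquad a\sin\vp_l=\sqrt\rho\,\sin\be_l .
\]
If $a>\tan\be_l$, the mode is hyperbolic, and we take $0<\vp_l<\pi/2$. If
$a<\tan\be_l$, it is elliptic, $\cos\vp_l$ is imaginary, and $K_l$ is negative
definite. We assume that $a>\tan\be_1$ and that $a\neq\tan\be_l$ for all $l$. We
denote by $k\geq1$ the number of hyperbolic modes and by $d=M-k$ the number of
elliptic modes.

\subsection{A Normal Form}

Let $\Delta(z;q)=\operatorname{tr}(L_{N-1}\cdots L_0)$ be the Floquet
discriminant, where
\[
L_n=\rho_n^{-1/2}\begin{pmatrix}z&iq_n\\ i\bar q_n&1/z\end{pmatrix}.
\]
On the space of all $N$-periodic sequences, the functions $\Delta(z;\cdot)$
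Poisson commute with one another and with $I$ and $H_0$
\cite{AL76,Kul81,Sur03}. Complex conjugation of $\Delta$ replaces $z$ by
$1/\bar z$, and the reflection $n\mapsto-n$ replaces $z$ by $1/z$. Hence on
$\mathcal S$ the discriminant agrees with a reflection invariant combination of
discriminants. The real and imaginary parts of the discriminants therefore
commute on $\mathcal S$ as well.

We use the theorem of Vey \cite{Vey78} and Ito \cite{Ito91}, in the form with
parameters given in \cite[Theorem 2.1]{MZ04}. It says that if $M$ commuting real
analytic functions of $M$ degrees of freedom have a common critical point at
which their Hessians span a Cartan subalgebra, then in suitable analytic
canonical coordinates they are functions of the standard quadratic generators of
that subalgebra. The coordinates depend analytically on parameters.

\begin{lemma}\label{nf}
Near $\Ga_0$ there are analytic canonical coordinates
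\[
(I,\ga,x,y,\z)\in\R\times S^1\times\R^k\times\R^k\times\C^d
\]
in which $\Ga_0=\{I=I_0,\ x=y=\z=0\}$ and $H_0$ depends only on $I$ and
\[
J_j=x_jy_j\quad(j\le k),\qquad J_l=|\z_l|^2\quad(k<l\le M).
\]
Along $\Ga_0$, the $l$th coordinate plane is the $l$th mode, modulo $\pa_\ga$.
Each $J_l$ is a function of globally defined constants of motion.
\end{lemma}

Proof: Fix $l$, and choose $z$ with $z+1/z=2\sqrt\rho\cos\be_l$. At
$q_n\equiv a$ the matrix $L=L_n$ has eigenvalues $e^{\pm i\be_l}$, so
$L^N=(-1)^l$. For nearby $q$ write $L_{N-1}\cdots L_0=(-1)^l\exp X$, with $X$
small and traceless. In an eigenbasis of $L$,
\[
(-1)^l\Delta=2+X_{11}^2+X_{12}X_{21}+O(|X|^4),\qquad dX=\sum_nL^{-n-1}\,dL_n\,L^n .
\]
Thus $d\Delta=0$ on $\Ga_0$. On vectors of zero mean, $dX_{11}=0$, while
$dX_{12}$ and $dX_{21}$ involve only the coefficient $c$ of the $l$th mode. Each
of the two is a nonzero multiple of $e_2^2c-e_1^2\bar c$, where $(e_1,e_2)$ is an
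eigenvector of $L$. So the Hessian of $\Delta$ on these vectors is a nonzero
quadratic form in the $l$th mode. Since it commutes with $K_l$, it is a multiple
of $K_l$. Let $F_l$ be the real part of a multiple of $\Delta$ whose quadratic
part is $K_l$.

The forms $K_1,\dots,K_M$ span a Cartan subalgebra on the vectors of zero mean,
which make up the tangent space of the system reduced by the free rotation
action. Apply the quoted theorem to the reduced system with $I$ as a parameter,
and lift the coordinates by a shift of $\ga$. The map $(I,J)\mapsto(I,F)$ is then
locally invertible. Finally, $H_0$ is analytic and commutes with $I$ and $J$, so
it is a function of them. $\Box$

\subsection{Tau Functions}

Put $\la=a+\sqrt\rho$, $b(p)=(p+i\la)(p+i/\la)=p^2+2i\sqrt\rho\,p-1$, and
\[
B(p)=\frac{(p+i\la)(p-i/\la)}{(p-i\la)(p+i/\la)},\qquad C(p)=\frac{b(p)}{b(-p)},
\qquad i\sg(p)=a^2\big(C(p)-C(p)^{-1}\big).
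\]
For parameters $p_i$ with $b(p_i)b(-p_i)\neq0$ and $p_i+p_{i'}\ne0$, define
\[
\tau(e)=\sum_S\ \prod_{i\in S}e_i\prod_{i<i'\in S}A(p_i,p_{i'}),\qquad
A(p,p')=\Big(\frac{p-p'}{p+p'}\Big)^2,
\]
where $S$ runs over all sets of indices.

\begin{lemma}\label{tau}
Let $e_i=e_i^0B(p_i)^ne^{\sg(p_i)t}$, and let $f_n$, $g_n$, $\tg_n$ be the values
of $\tau$ at $(e_i)$, $(C(p_i)e_i)$, $(C(p_i)^{-1}e_i)$ respectively. Then
$U=g/f$, $V=\tg/f$ solve (\ref{UV}) wherever $f\ne0$, and
\begin{equation}\label{log}
1+a^2U_nV_n=\rho f_{n+1}f_{n-1}/f_n^2 .
\end{equation}
\end{lemma}

Proof: It suffices to prove
\begin{align*}
\rho f_{n+1}f_{n-1}&=f_n^2+a^2g_n\tg_n,\\
i(\dot g_nf_n-g_n\dot f_n)&=\rho(g_{n+1}f_{n-1}+g_{n-1}f_{n+1}-2g_nf_n),
\end{align*}
since the equation for $\tg$ follows by $(p,n,t)\mapsto(-p,-n,-t)$. Consider a
monomial in which $r$ of the $e_i$ occur to the first power. Under
$p\mapsto-p$, the functions $B$ and $C$ are inverted and $\sg$ changes sign.
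Hence, up to a common factor, the coefficient of the monomial is
\[
R_r=\sum_{\epsilon\in\{\pm1\}^r}P(\epsilon_1p_1,\dots,\epsilon_rp_r)
\prod_{i<i'}(\epsilon_ip_i-\epsilon_{i'}p_{i'})^2 .
\]
For the first identity $P=\rho\prod B(p_i)-1-a^2\prod C(p_i)$. For the second,
\[
P=\prod b(p_i)\cdot\Big[i\sum\sg(p_i)-\rho\Big(\prod B(p_i)+\prod B(p_i)^{-1}-2\Big)\Big].
\]
Clearly $R_0=0$. Also $R_1=0$, because
\[
B+B^{-1}-2=-\frac{16a^2p^2}{b(p)b(-p)},\qquad
C+C^{-1}-2=-\frac{16\rho p^2}{b(p)b(-p)},
\]
and $C-C^{-1}=8i\sqrt\rho\,p(p^2-1)/(b(p)b(-p))$.

Let $r\geq2$ and argue by induction. The product $R_r\prod b(p_i)b(-p_i)$ is a
symmetric polynomial in the $p_i^2$. Its value at $p_1=0$ and its leading term at
$p_1=\infty$ are multiples of $R_{r-1}$, and its value at $p_1=p_2$ is a multiple
of $R_{r-2}$. So all of these vanish. The polynomial is therefore divisible by
$\prod p_i^2\prod_{i<i'}(p_i^2-p_{i'}^2)^2$, which has degree $2r-1$ in $p_1^2$.
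Its own degree in $p_1^2$ is at most $r$ for the first identity and at most $r+1$
for the second. Thus it is zero, except possibly for the second identity with
$r=2$, where it is a constant multiple of $p_1^2p_2^2(p_1^2-p_2^2)^2$. The only
finite pole of $bB$ is $i\la$, and that of $b/B$ is $i/\la$. Hence no term of
$R_2$ has poles at both $p_1=i\la$ and $p_2=i/\la$. Evaluation at this point
shows that the constant is zero. $\Box$

\subsection{Homoclinic Orbits and Melnikov Vectors}\label{orb}

Put $p_l=a\cot\be_l+\sqrt\rho\cot\vp_l$, so that
$1/p_l=a\cot\be_l-\sqrt\rho\cot\vp_l$. At $p_l$ the functions $B,C,\sg$ take the
values $e^{2i\be_l},e^{2i\vp_l},\sg_l$, and at $-1/p_l$ they take the values
$e^{-2i\be_l},e^{2i\vp_l},\sg_l$. For $j\le k$ let
\[
\ka_j=\cos\vp_j/\cos\be_j=(1-a^{-2}\tan^2\be_j)^{1/2}.
\]
Then $A(p_j,-1/p_j)=\ka_j^{-2}$. For $l\ne j$, with
$\theta=\cot\vp_l/\cot\vp_j$ and $\vth=\cot\be_l/\cot\be_j$, we have
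$1-\vth^2=\ka_j^2(1-\theta^2)$ and
\begin{equation}\label{AA}
A(p_l,p_j)=\frac{(1-\theta)(1-\vth)}{(1+\theta)(1+\vth)},\qquad
A(p_l,-1/p_j)=\frac{(1-\theta)(1+\vth)}{(1+\theta)(1-\vth)} .
\end{equation}

In Lemma \ref{tau} take the $2k$ parameters $p_j,-1/p_j$ ($j\le k$), with
\[
e=-\ka_je^{s_j\pm2in\be_j},\qquad s_j=\sg_j(t-t_j).
\]
Since $A(-1/p,-1/p')=A(p,p')$, the function $f$ is real, $\tg=\bar g$, and all
three are even in $n$. Put
\[
Q(t;\bt)=ae^{-i\Om t}U,\qquad \bt=(t_1,\dots,t_k).
\]
If only one pair of parameters is used, then we omit the index $j$ and obtain the
orbit of \cite{Nar90,Li92}. Up to the constant phase $e^{2i\vp}$, it is $U=g/f$,
$V=\tg/f$ with
\begin{equation}\label{one}
f_n=\cosh s-\ka\cos2n\be,\qquad g_n=f_n(s+2i\vp),\qquad \tg_n=f_n(s-2i\vp).
\end{equation}

In general, after division by $\prod(1+e^{s_j})^2$, the three tau functions are
polynomials on the cube with coordinates $\tanh(s_j/2)\in[-1,1]$. On the face
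$s_i=-\infty$ the $i$th pair disappears. On the face $s_i=+\infty$ it disappears
too, but by (\ref{AA}) the remaining $s_j$ are shifted by real constants, and $U$
gains the phase $e^{4i\vp_i}$. So on an edge parallel to the $j$th axis, $U$ is
the orbit (\ref{one}) of the $j$th mode, up to a phase and a shift of $s_j$. In
particular $U$ is smooth near the edges.

From now on all the gaps $t_{j+1}-t_j$ are large. Then the curve
$t\mapsto(s_1,\dots,s_k)$ stays near the edges, and $Q$ is a smooth solution
homoclinic to $\Ga_0$. The vectors $\pa_{t_j}Q$ decay exponentially as
$t\to\pm\infty$. They are independent, since near the time $t_j$ only the $j$th
one is of order one. Since $iQ$ does not decay, it is independent of them.
Consequently, if $\Om\neq0$, the orbits $Q$ fill open subsets of both the
unstable and the stable manifold of $\Ga_0$, which have dimension $k+1$.

For an elliptic mode $l$, add the parameter $p_l$ with
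$e=e^0e^{\sg_lt+2in\be_l}$, and differentiate at $e^0=0$. The even part in $n$ is
a complex solution $\Xi_l$ of the equation linearized at $Q$. In the rotating
frame it is $e^{\sg_lt}$ times a function which is smooth near the edges of the
cube and which lies in the $l$th mode at the vertices. Since $Q$ is even, passing
to the even part does not change $dH_1(Q)\Xi_l$.

\section{Coordinate-Expressions for Invariant Submanifolds}

\subsection{Fenichel Coordinates}

Assume also $a\ne\om$, so that $\Om\neq0$. Put $\TT=2\pi/|\Om|$ and
$E_0=H_0(\Ga_0)$. For small $\e$, the level $H=E_0$ contains a periodic orbit
$\Ga_\e\subset\Pi$ near $\Ga_0$. On the section $\Sigma=\{\ga=0\}$ we use the
coordinates $(E,x,y,\z)$, where $E=H$. We regard $E$ as a parameter of the return
map $P_\e$. At $E=E_0$,
\[
DP_0(0)=\operatorname{diag}(e^{\sg_j\TT},e^{-\sg_j\TT},\RR),
\]
where $\RR$ is diagonal and unitary on $\C^d$, with entries
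$\Lambda_l=e^{\pm\sg_l\TT}$.

We use the standard theory of center manifolds and their strong fibers
\cite{Fen79}, \cite[Chapter 5]{SSTC}. There are locally invariant manifolds
$W^c,W^{cu},W^{cs}$, of any prescribed finite smoothness jointly in $(E,\e)$, and
we fix any such choice. A $C^4$ change of coordinates, depending on the
parameters, straightens them and their fibers. Thus $W^{cu}=\{y=0\}$,
$W^{cs}=\{x=0\}$, and
\begin{equation}\label{fen}
P_\e(x,0,\z)=(*,0,T_\e\z),\qquad P_\e(0,y,\z)=(0,*,T_\e\z).
\end{equation}
The map $T_\e$ preserves the restriction of $\varpi$ to $W^c$, and hence a smooth
volume. At $\e=0$ the coordinates of Lemma \ref{nf} already have these
properties, and the manifolds are unique because each $|\z_l|$ is conserved. So
we can take the change to be the identity at $\e=0$. We also arrange that
$\Ga_\e\cap\Sigma$ is the origin for $E=E_0$.

We work in a small box $|x|\le r$, $|y|\le2r$, $|\z|\le 2r$. An orbit $Q$ crosses
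$\Sigma$ at a point $(x^*,0,0)$, and later at a point $(0,y^*,0)$, with
$0<|x^*|,|y^*|<r/2$. Let $G_\e$ be the flow map between neighborhoods of these
two points.

\subsection{The Melnikov Integrals}

By Lemma \ref{nf}, $G_0$ preserves every $J_l$. So the components
$\bar x_j,\bar y_j$ of $G_0(x,0,\z)$ are analytic functions of $(E,x,\z)$ with
$\bar x_j\bar y_j\equiv0$. We have $\bar y_j\not\equiv0$, because the orbits $Q$
fill an open subset of the stable manifold. Hence $\bar x_j\equiv0$, and we can
write
\begin{equation}\label{G}
G_\e(x,0,\z)=\big(\e\,u(x,\z,E,\e),\ *,\ Z_\e(x,\z,E)\big).
\end{equation}
Here $Z_0$ preserves each $|\z_l|$. Put $u_0(x)=u(x,0,E_0,0)$ and
$v=\pa_\e Z_\e(x^*,0,E_0)|_{\e=0}$, and define
\[
\M_j(\bt)=\int_{-\infty}^\infty dH_1(Q)\,\pa_{t_j}Q\;dt,\qquad j=1,\dots,k .
\]

\begin{lemma}\label{mel}
If $\bt$ is a nondegenerate zero of $\M$, then the corresponding point $x^*$ is a
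nondegenerate zero of $u_0$. If in addition $\int dH_1(Q)\,\Xi_l\,dt\ne0$, then
$v_l\neq0$.
\end{lemma}

Proof: The crossing point $x=x(\bt)$ is a local diffeomorphism of $\bt$. Let
$t_0$ be the time at which $Q$ arrives at $G_0(x,0,0)$. Let $q^-_\e$ be the
solution of energy $E_0$ which is at $G_\e(x,0,0)=(\bar x,\bar y,\bar\z)$ at time
$t_0$. Let $q^+_\e$ be the one which is at $(0,\bar y,0)$ at that time. These
solutions lie on the strong unstable and strong stable manifolds of $\Ga_\e$,
respectively. Put $\eta^\pm=\pa_\e q^\pm_\e|_{\e=0}$. Since $\Ga_\e\subset\Pi$,
as $t\to\pm\infty$ the vector $\eta^\pm$ is the sum of an element of $\Pi$ of
size $O(|t|)$ and an exponentially small term.

Let $\Xi$ be a bounded solution of the linearized equation whose mean over $n$
decays exponentially at both ends. Then $\varpi(\eta^\pm,\Xi)\to0$ as
$t\to\pm\infty$, and $\frac d{dt}\varpi(\eta^\pm,\Xi)=dH_1(Q)\Xi$. Hence
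\begin{equation}\label{pair}
\varpi(\eta^--\eta^+,\Xi)\big|_{t_0}=\int_{-\infty}^\infty dH_1(Q)\,\Xi\;dt .
\end{equation}
At time $t_0$, the vector $\eta^--\eta^+$ is tangent to the section and to the
energy level, and its $x$-component is $u_0(x)$. In the normal form, the
solutions that decay forward in time are exactly the $y$-directions, so the
$\pa_{t_j}Q$ form a basis of these directions. By (\ref{pair}), $\M(\bt)$ is an
invertible matrix applied to $u_0(x(\bt))$. This proves the first claim.

At the zero, $\eta^--\eta^+$ has only the $\z$-component $v$. Along
$\{x=\z=0\}$, the linearized flow rotates each $\z_{l'}$-component. As
$t\to+\infty$, the solution $\Xi_l$ approaches the $l$th mode, so its
$\z_{l'}$-components vanish for $l'\neq l$. Thus the left side of (\ref{pair})
with $\Xi=\Xi_l$ is linear in $v_l$. $\Box$

\section{Existence of Transversal Homoclinic Tubes}

\subsection{The Melnikov Function of One Mode}

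Fix $j<N/2$, and let $a$ range over the whole interval $(\tan\be_j,\infty)$. For
the orbit (\ref{one}) put $\nu=\Om/\sg$ and $\ell_n=\ln(1+a^2U_nV_n)$. The value
of $H_1$ at $ae^{i\phi}U(s)$ is
\[
\Phi(\phi,s)=\sum_m\alpha_ma^m\sum_n\big(e^{im\phi}U_n^m+e^{-im\phi}V_n^m\big)\ell_n .
\]
The function $Y_m(s)=\sum_nU_n^m\ell_n$ satisfies $Y_m(-s)=\overline{Y_m(s)}$.
Therefore
\begin{equation}\label{M1}
\M^{(j)}(\ga):=\int_{-\infty}^\infty(\pa_s\Phi)(\ga-\nu s,s)\,ds
=-2\sum_m\alpha_ma^mc_m\sin m\ga,
\end{equation}
where the numbers $c_m=-i\int e^{-im\nu s}Y_m'(s)\,ds$ are real. In particular
$\M^{(j)}(0)=0$.

\begin{lemma}\label{finite}
The derivative $\pa_\ga\M^{(j)}(0)$ vanishes for only finitely many
$a>\tan\be_j$.
\end{lemma}

Proof: The derivative is real analytic in $a$. We show that its zeros accumulate
at neither end of the interval.

\emph{The limit $a\to\infty$.} Put $\dl^2=2(1-\ka)$. Then $\dl\sim a^{-1}\tan\be$,
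$\vp=\be+O(\dl^2)$, and $\nu\to1/\sin2\be\neq0$. Call a site singular if
$\cos2n\be=1$. There are $D=\gcd(j,N)$ such sites, no two of them are adjacent,
and they all behave like $n=0$. On $|s|\le1$, the function $g_0$ stays away from
zero, and $g_0(0)\to-2\sin^2\be$. With $s=\dl\xi$, and with $\mathsf o$ denoting
terms of size $O(|s|+\dl)$, we have there
\begin{equation}\label{peak}
\begin{gathered}
f_0=\tfrac12\dl^2(1+\xi^2)(1+\mathsf o),\qquad
U_0,\,V_0=-\frac{4\sin^2\be}{\dl^2(1+\xi^2)}\,(1+\mathsf o),\\
\ell_0=\mathsf L-2\ln(1+\xi^2)+\mathsf o,\qquad
\mathsf L=\ln(16a^2\dl^{-4}\sin^4\be)\sim6\ln a .
\end{gathered}
\end{equation}
At the other sites $U_n=O(1)$ and $\ell_n=O(\ln a)$. For $|s|\geq1$ we have
$Y_m'=O(e^{-|s|}\ln a)$. Integration by parts on $[-1,1]$ gives
\begin{equation}\label{cm}
c_m=m\nu\int_{-1}^1e^{-im\nu s}Y_m\,ds+O(\ln a)
\sim m\nu D\,(-4\sin^2\be)^m\,\dl^{1-2m}\,\mathsf L\,\iota_m,
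\end{equation}
where $\iota_m=\int_\R(1+\xi^2)^{-m}d\xi$. So the term $m=m_0$ dominates in
$\pa_\ga\M^{(j)}(0)$, which is nonzero for large $a$.

\emph{The limit $a\downarrow\tan\be$.} Now $\ka\downarrow0$. The quantities $a$,
$\vp$ and $\ka\nu$ are analytic in $\ka$ at $0$. If $\nu$ is analytic there, then
so is every $c_m$, and the zeros cannot accumulate. Otherwise $|\nu|$ is of order
$1/\ka$. By (\ref{log}), $Y_m$ is holomorphic and $2\pi i$-periodic on
$\{|\cosh s|>\ka\}$. Move the line of integration to $\R+2\pi i$, leaving
integrals over the circles $|s-i\pi/2|=2\ka$ and $|s-3i\pi/2|=2\ka$. After
rescaling these circles by $\ka$, we obtain
\[
(1-e^{2\pi m\nu})\,c_m=e^{\pi m\nu/2}A_m(\ka)+e^{3\pi m\nu/2}B_m(\ka),
\]
with $A_m$ and $B_m$ meromorphic at $0$. Thus
$\pa_\ga\M^{(j)}(0)\prod_m(1-e^{2\pi m\nu})$ is a polynomial in $e^{\pi\nu/2}$
with meromorphic coefficients. By the first step, these are not all zero. One
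term dominates as $\ka\downarrow0$, so there are no zeros near this end. $\Box$

\subsection{The Tubes}

\begin{theorem}\label{tube}
Let $N\geq3$, $\om\geq0$ and $\alpha\ne0$. There is a finite set $\mathcal Z$
with the following property. For every
$a\in(\tan(\pi/N),\infty)\setminus\mathcal Z$ there is $\e_0>0$ such that, for
$0<|\e|<\e_0$, the system (\ref{eq}) has a codimension $2k$ transversal
homoclinic tube asymptotic to the codimension $2k$ center manifold $W^c$ of
$\Ga_\e$. The tube contains a graph
\[
x=x^*(\z,E,\e),\qquad y=0,\qquad |\z|\le r_2,\quad |E-E_0|\le r_2,
\]
where $r_2>0$ does not depend on $\e$.
\end{theorem}

Proof: Let $\mathcal Z$ consist of $\om$, the numbers $\tan\be_j$ with $j<N/2$,
and the zeros in Lemma \ref{finite} for all these $j$. Near the edges of the
cube, $H_1(Q)$ is a smooth function of the phase $-\Om t$ and of the variables
$\tanh(s_i/2)$. Its derivative with respect to $s_j$ is therefore
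$O(e^{-|s_j|})$, as are the further derivatives of that derivative. A further
derivative with respect to $s_i$, $i\neq j$, gains a factor $e^{-|s_i|}$.
Substitute $t=t_j+s/\sg_j$ in $\M_j$, and let the gaps tend to infinity. By
dominated convergence and the description of the edges in Subsection \ref{orb},
\begin{equation}\label{dec}
\M_j(\bt)=-\M^{(j)}(\ga_j-\Om t_j)+o(1)\qquad\text{in }C^1,
\end{equation}
with constants $\ga_j$. For $k=1$ there is no error term.

The limiting map has nondegenerate zeros at $t_j=\ga_j/\Om+n_j\TT$, with integers
$n_j$. Whenever the gaps $n_{j+1}-n_j$ are large enough, $\M$ therefore has a
nondegenerate zero
\begin{equation}\label{zero}
t_j=\ga_j/\Om+n_j\TT+o(1).
\end{equation}
Fix one such zero. By Lemma \ref{mel} and the implicit function theorem, the
equation $u=0$ has a solution $x=x^*(\z,E,\e)$ for all small $(\z,E-E_0,\e)$, and
$\pa_xu$ is invertible there. For $\e\ne0$, (\ref{G}) shows that $G_\e(W^{cu})$
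meets $W^{cs}=\{x=0\}$ transversally at the images of these points. Their orbits
form a manifold of dimension $2d+2=\dim W^c$. $\Box$

\begin{corollary}\label{cor}
Let $\mathcal E$ be any compact set of pairs $(\alpha,\om)$ with $\alpha\neq0$.
Fix any open interval of amplitudes with $k\geq1$ hyperbolic modes. There is
$\e_0>0$ such that, for all $0<|\e|<\e_0$ and all $(\alpha,\om)\in\mathcal E$, a
codimension $2k$ transversal homoclinic tube exists at an amplitude in this
interval.
\end{corollary}

Proof: At each point of $\mathcal E$ choose $a\notin\mathcal Z$ in the interval,
and include $(\alpha,\om)$ among the parameters of the implicit function theorem.
Finitely many of the resulting neighborhoods cover $\mathcal E$. $\Box$

\begin{remark}\label{exc}\rm
Exceptional amplitudes other than $\om$ and the $\tan\be_j$ do occur for the
Melnikov function. Let $m_0=1$, and fix a large $a$. At $\om=a$ we have $\nu=0$
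and $c_1=2N\ln\rho\,\sin2\vp>0$. At $\om=0$, (\ref{cm}) gives $c_1<0$. So
$\M^{(j)}\equiv0$ for some $\om\in(0,a)$.
\end{remark}

\subsection{Removal of the Evenness Constraint}

\begin{theorem}\label{noeven}
Consider (\ref{eq}) on the space of all $N$-periodic sequences. For all but
finitely many $a>\tan(\pi/N)$ and all sufficiently small $\e\neq0$, there is a
codimension $4k$ transversal homoclinic tube asymptotic to the center manifold of
$\Ga_\e$.
\end{theorem}

Proof: There are now $2k$ unstable directions. In the definition of $Q$, replace
$2n\be_j$ by $2n\be_j+\psi_j$. The resulting homoclinic orbits again fill open
subsets of the unstable and stable manifolds of $\Ga_0$. Take coordinates as in
(\ref{fen}), with $x,y\in\R^{2k}$. At $\z=0$, $E=E_0$, the $x$-component of
$G_\e(x,0,0)$ is still $\e u_0(x)+O(\e^2)$, and (\ref{pair}) still holds. The
vectors $\pa_{t_j}Q$ and $\pa_{\psi_j}Q$ span the strong stable space, whose
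symplectic orthogonal is the tangent space of $W^{cs}$. So $u_0$ is related by an
invertible matrix to the $2k$ integrals of $dH_1$ on these vectors.

As in (\ref{dec}), these integrals split into one pair for each mode when the
gaps are large. The first member of a pair is even in $\psi$, and the second is
odd. So $\ga=\psi=0$ is a zero, and the Jacobian there is diagonal. Up to nonzero
factors, its entries are $\pa_\ga\M^{(j)}(0)$ and
\begin{equation}\label{psi}
\sum_m\alpha_ma^m\int_{-\infty}^\infty e^{-im\nu s}\,\pa_\psi^2Y_m\big|_{\psi=0}\,ds .
\end{equation}
At a singular site, $\pa_\psi f_0=0$ and $\pa_\psi^2f_0=\ka$. Hence on $|s|\le1$,
\[
\pa_\psi^2(U_0^m\ell_0)=-\ka f_0^{-1}U_0^m(m\ell_0+2)+O(|U_0|^m\ell_0).
\]
By (\ref{peak}), these sites contribute a nonzero multiple of
$\dl^{-1-2m}\mathsf L\,(1+o(1))$ to the $m$th integral. By (\ref{log}), the rest
contributes $O(\dl^{-1})$. So (\ref{psi}) is nonzero for large $a$. The second
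step of the proof of Lemma \ref{finite} applies unchanged, and (\ref{psi}) has
finitely many zeros.

For the remaining amplitudes, $u_0$ has a nondegenerate zero. Thus for small
$\e\ne0$ the unstable manifold of $\Ga_\e$ meets $W^{cs}$ transversally. Near
this orbit, $W^{cu}\cap W^{cs}$ is the required tube. $\Box$

\section{Symbolic Dynamics in Arbitrary Dimension}

From now on the phase space is $\mathcal S$ and $E=E_0$. The tube of Theorem
\ref{tube} defines the scattering map
\[
S_\e(\z)=Z_\e\big(x^*(\z,E_0,\e),\z,E_0\big),\qquad |\z|\le r_2 .
\]
Since $Z_0$ preserves each $|\z_l|$, we have
\begin{equation}\label{S}
S_\e(\z)=\RR'\z+\e v+O(|\z|^2+\e^2),\qquad T_\e(\z)=\RR\z+O(|\z|^2+|\e||\z|),
\end{equation}
where $\RR'$ acts on each $\z_l$ by a linear isometry. Our first task is to find
a tube for which every $v_l$ is nonzero.

\subsection{The Melnikov Integrals of the Elliptic Modes}

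Take the orbit (\ref{one}) with $j=1$, and let $2\le l\le M$. Put $\mu=\sg_l/\sg$,
and define $\theta,\vth$ as in (\ref{AA}). By Lemma \ref{tau} and (\ref{AA}), the
variation $\D$ produced by adding the parameter $p_l$ is, up to a nonzero
constant,
\begin{gather*}
\D f_n=e^{\mu s+2in\be_l}\Theta_n(s),\qquad
\D g_n=e^{\mu s+2in\be_l+2i\vp_l}\Theta_n(s+2i\vp),\\
\D\tg_n=e^{\mu s+2in\be_l-2i\vp_l}\Theta_n(s-2i\vp),
\end{gather*}
where
\[
\Theta_n(s)=(1+\theta^2)\cosh s-2\theta\sinh s
-\ka^{-1}\big[(1+\vth^2)\cos2n\be-2i\vth\sin2n\be\big].
\]
In particular, since $1-\vth^2=\ka^2(1-\theta^2)$,
\begin{equation}\label{Th}
\Theta_0=(1+\theta^2)f_0-2\theta\sinh s-2(1-\ka^2)/\ka .
\end{equation}
These formulas make sense whether the $l$th mode is elliptic or hyperbolic.
Define
\[
\W_l(a)=\int_{-\infty}^\infty(\D\Phi)(-\nu s,s)\,ds .
\]

\begin{lemma}\label{kick}
The function $\W_l$ is real analytic on $(\tan\be_1,\infty)$ and is nonzero for
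large $a$.
\end{lemma}

Proof: \emph{Analyticity.} Put $X=e^{-|s|}$, and treat $s>0$ and $s<0$
separately. By (\ref{log}), each of $\D(U_n^m\ell_n)$ and $\D(V_n^m\ell_n)$ is
$e^{\mu s+2in\be_l}$ times a power series in $Xe^{2in\be}$ and $Xe^{-2in\be}$. As
a function of $X$, the latter factor is holomorphic for $|X|\le1/2$, and it is
$O(\ln a)$ there as $a\to\infty$. Since $2l\le N$, summation over $n$ removes all
powers $X^i$ with $i<l$. Moreover
\[
|\operatorname{Re}\mu|\le\sin\be_l/\sin\be_1<l .
\]
So the integral converges exponentially, and it is analytic in $a$ and
$\cos\vp_l$. For large $a$, the Schwarz lemma shows that the region $|s|\geq1$
contributes $O(\ln a)$ to the coefficient of $\alpha_ma^m$. Changing the signs of
$\cos\vp_l$ and $s$ simultaneously exchanges the terms in $U$ with those in $V$.
Hence $\W_l$ is even in $\cos\vp_l$. It is therefore analytic in $a$, also at
$a=\tan\be_l$.

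\emph{The limit $a\to\infty$.} Choose the sign of $\cos\vp_l$ so that
$\vp_l=\be_l+O(\dl)$. Then $\theta=\vth+O(\dl)$ and $\theta\mu=\chi+O(\dl)$, where
\[
\chi=\cos^2\be_l/\cos^2\be_1<1 .
\]
Since $\M^{(1)}(0)=0$, we may replace $\D$ by $\D'=\D+2\theta\pa_s$, where $\pa_s$
acts on $f,g,\tg$ only. The only singular site is $n=0$. On $|s|\le1$, formulas
(\ref{Th}) and (\ref{peak}) give
\begin{align*}
\frac{\D'f_0}{f_0}&=e^{\mu s}\Big(1+\theta^2-\frac{2(1-\ka^2)}{\ka f_0}\Big)
-2\theta(e^{\mu s}-1)\frac{\sinh s}{f_0}\\
&=1+\vth^2-\frac{4+4\chi\xi^2}{1+\xi^2}+\mathsf o .
\end{align*}
This is bounded. By (\ref{log}), the sites $n\ne0$ therefore contribute only
$O(\ln a)$.

The quotients $\D'g_0/g_0$ and $\D'\tg_0/\tg_0$ are uniformly smooth on $|s|\le1$.
At $s=0$, in the limit $a\to\infty$, their $\pa_s$-parts cancel in the sum, and
their $\D$-parts are $e^{\pm2i\be_l}(1+\vth^2\pm2i\cot\be_l)$. Thus
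\[
\frac{\D'g_0}{g_0}+\frac{\D'\tg_0}{\tg_0}=2(1+\vth^2)\cos2\be_l-8\cos^2\be_l+\mathsf o .
\]
Using $(1+\vth^2)\sin^2\be_l+2\cos^2\be_l=1+\chi$, we obtain
\[
\frac{\D'U_0}{U_0}+\frac{\D'V_0}{V_0}=2\Psi(\xi)+\mathsf o,\qquad
\Psi(\xi)=2(1-\chi)\frac{1-\xi^2}{1+\xi^2}.
\]
Also $\D'\ell_0=2\Psi+\mathsf o$, since $|U_0|$ is bounded below. By
(\ref{peak}), the coefficient of $\alpha_ma^m$ in $\W_l$ is therefore
\[
(-4\sin^2\be)^m\dl^{1-2m}\bigg[\int_\R\frac{\Psi(\xi)\,
\{2m\mathsf L-4m\ln(1+\xi^2)+4\}}{(1+\xi^2)^m}\,d\xi+O(\dl\ln^2a)\bigg].
\]
Now
\[
\int_\R\frac{1-\xi^2}{(1+\xi^2)^{m+1}}\,d\xi=\frac{m-1}m\,\iota_m,\qquad
\int_\R\frac{(1-\xi^2)\ln(1+\xi^2)}{(1+\xi^2)^2}\,d\xi=-\pi .
\]
So for $m\geq2$ the bracket is asymptotic to $4(1-\chi)(m-1)\iota_m\mathsf L$, and
for $m=1$ it tends to $8\pi(1-\chi)$. In either case the term $m=m_0$ is nonzero
and dominates. $\Box$

Let $\mathcal Z'$ be the union of $\mathcal Z$, the zeros of the functions $\W_l$,
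and the amplitudes at which one of the following conditions on the elliptic modes
fails:
\begin{equation}\label{nr}
\Lambda_l^i\ne1\quad(1\le i\le d+1),\qquad \Lambda_l\neq\Lambda_{l'}^{\pm1}\quad(l\ne l').
\end{equation}
We have $|\sg_l|=4\sin\be_l\sqrt{\rho(1-\rho\cos^2\be_l)}$ and
$\Om=2(\rho-1-\om^2)$. Analytic continuation to $\rho\downarrow0$ shows that none
of the ratios $|\sg_l|/\Om$ and $(|\sg_l|\pm|\sg_{l'}|)/\Om$ is constant. Hence
$\mathcal Z'$ has no accumulation point in
$(\tan\be_1,\infty)\setminus\mathcal Z$. In particular it is closed and countable.

\begin{lemma}\label{control}
Let $a\notin\mathcal Z'$ and $d\geq1$. The tube can be chosen so that $v_l\ne0$
for all $l$. For this tube, put $v'=(\RR')^{-1}v$. There are $n_0$ and $c_0>0$
such that, for every $z\in\C^d$, any $n_0$ consecutive integers contain an $n$
with $\langle\RR^nz,v'\rangle\le-c_0|z|$, and also an $n$ with
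$\langle\RR^nz,v'\rangle\ge c_0|z|$.
\end{lemma}

Here $\langle\cdot,\cdot\rangle$ is the real inner product.

Proof: The function $e^{-\sg_lt}dH_1(Q)\Xi_l$ is a smooth function of the phase
and of the point of the cube. It vanishes at the vertices, since there $Q$ is
uniform and $\Xi_l$ has zero mean. Split the time axis at the midpoints between
the $t_j$. On the $j$th piece, this function differs from its value on the $j$th
edge by $O(\sum_{i\ne j}e^{-|s_i|})$, and that value is $O(e^{-|s_j|})$. Since
$\sg_l$ is imaginary, it follows that at the zeros (\ref{zero})
\[
\int dH_1(Q)\,\Xi_l\,dt=\sum_{j=1}^kC_{lj}\,e^{\sg_ln_j\TT}+o(1).
\]
The $C_{lj}$ are constants, and $C_{l1}$ is a nonzero multiple of $\W_l(a)$.

Fix $n_2,\dots,n_k$, and let $n_1$ run through $d+1$ consecutive values, with all
gaps large. By (\ref{nr}), the $d+1$ values of the first term are separated from
one another by some $2c>0$ independent of the gaps. So for each of the $d$ indices
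$l$, at most one value of $n_1$ makes the sum smaller than $c$ in modulus. Some
value of $n_1$ is therefore good for every $l$, and Lemma \ref{mel} gives
$v_l\neq0$.

For $z\ne0$, the sequence
$\langle\RR^nz,v'\rangle=\operatorname{Re}\sum_l\Lambda_l^nz_l\bar v_l'$ is
bounded. Since the numbers $1,\Lambda_l,\Lambda_l^{-1}$ are all distinct, it has
mean zero and positive mean square. Hence it takes a negative value at some
$n\geq0$. Compactness of the unit sphere gives $n_0$ and $c_0$ for the integers
$0\le n<n_0$. The general statement follows on replacing $z$ by $\pm\RR^{n'}z$.
$\Box$

\subsection{An Inclination Lemma}

Choose $\la<1$ with $e^{-\sg_j\TT}<\la$ for all $j\le k$. The constants $r$,
$r_1$, $r_2$ are taken small, in this order, and independently of $\e$. Put
\[
n_*=\lceil5\ln|\e|/\ln\la\rceil .
\]
A \emph{disc over $\z_0$} is the graph $(y,\z)=w(x)$ of a $C^1$ map on
$|x-x^*|\le r_1$ with $\|w-(0,\z_0)\|_{C^1}\le|\e|^3$. It is \emph{flat} if
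$w\equiv(0,\z_0)$.

\begin{lemma}\label{incl}
Let $\mathcal D$ be a disc over $\z_0$, with $|\z_0|\le r_2$. There is a point
$\z'=S_\e(\z_0)+O(\e^2)$ with the following property. Suppose that $n\geq n_*$ and
that $|T_\e^i\z'|\le r$ for $0\le i\le n$. Then $P_\e^nG_\e(\mathcal D)$ contains
a graph over $|x|\le r$ whose $C^1$ distance from the fiber
$\{y=0,\ \z=T_\e^n\z'\}$ is $O(\la^n/|\e|)$. The intermediate iterates of this
piece stay in the box. In particular the image contains a disc over $T_\e^n\z'$.
If $\mathcal D$ is flat, then $\z'=S_\e(\z_0)$.
\end{lemma}

Proof: By (\ref{G}), the $x$-component of $G_\e(x,w(x))$ is
$\e[u(x,\z_0,E_0,\e)+O(\e^2)]$ in $C^1$. So $G_\e(\mathcal D)$ contains a graph
over $|x|\le c|\e|$ with slope at most $L=C/|\e|$. This graph passes through a
point $(0,y',\z')$, with $|y'|\le r$ and with $\z'$ as stated. For $n\geq n_*$ we
have $r\la^n\le c|\e|$ and $L\la^n\le1$.

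We claim that for $0\le i\le n$ the $i$th image contains a graph $w_i$ over
$|x|\le r\la^{n-i}$, with slope at most $L\la^i$, such that
$w_i(0)=(y_i,T_\e^i\z')$ and $|y_i|\le r\la^i$. Suppose this holds for some
$i<n$. The graph lies in the box, and on it $|y|\le2rL\la^i$ and
$|x|\,\|Dw_i\|\le r$. Write $P_\e(x,w)=(\bar x,\bar w)$. By (\ref{fen}),
\[
\pa_w\bar x=O(|x|),\qquad \pa_x\bar w=O(|y|),\qquad \|\pa_w\bar w\|\le1+O(r+|\e|).
\]
So the map $x\mapsto\bar x(x,w_i(x))$ fixes $0$ and has derivative
$\operatorname{diag}(e^{\sg_j\TT})+O(r+|\e|)$. The map $x\mapsto\bar w(x,w_i(x))$
has derivative of norm at most $(1+O(r+|\e|))L\la^i$. For small $r$ and $\e$ this
gives the claim for $i+1$. The case $i=n$ proves the lemma, since
$\la^{n_*}\le|\e|^5$. $\Box$

\subsection{The Coding}

\begin{theorem}\label{symb}
Let $N\geq3$, $\om\geq0$, $\alpha\neq0$, and
$a\in(\tan(\pi/N),\infty)\setminus\mathcal Z'$. There is an integer $n_0$ such
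that, for all sufficiently small $\e\ne0$, the level $H=E_0$ contains a compact
set $\mathcal K$, invariant under a first return map, with the following
properties. Every orbit through $\mathcal K$ alternates between excursions along
the tube and passages of $n_i$ turns near $\Ga_\e$, for $i\in\mathbb Z$. The
symbols
\[
j_i=\lfloor(n_i-n_*)/n_0\rfloor
\]
define a continuous semiconjugacy from $\mathcal K$ onto the full two-sided shift
on $\lfloor|\e|^{-1/2}\rfloor$ symbols. The flow on the orbit of $\mathcal K$ has
topological entropy at least
\[
c\;\frac{\ln\ln(1/|\e|)}{\ln(1/|\e|)},
\]
with $c>0$ independent of $\e$.
\end{theorem}

Proof: If $d=0$, take $n_0=1$ and ignore everything that concerns $\z$. Otherwise
use the tube of Lemma \ref{control}, and fix $R>\max(|v|,|v|^2/2c_0)$. Put
\[
\mathcal N=\{|x-x^*|\le r_1,\ |y|\le\e^2,\ |\z|\le(R+2)|\e|\}.
\]
Call a disc admissible if it lies in $\mathcal N$ and its point $\z'$ in Lemma
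\ref{incl} satisfies $|\z'|\le R|\e|$. By (\ref{S}), the flat disc over $0$ is
admissible.

Let $\mathcal D$ be admissible, and let $0\le j<\lfloor|\e|^{-1/2}\rfloor$. Put
$z=\z'/\e$. Choose $n$ with $\lfloor(n-n_*)/n_0\rfloor=j$ and
$\langle\RR^nz,v'\rangle\le-c_0|z|$. By (\ref{S}),
\[
T_\e^i\z'=\e\RR^iz+O(|\e|^{3/2}),\qquad 0\le i\le n .
\]
So $P_\e^nG_\e(\mathcal D)$ contains a disc over $T_\e^n\z'$, and this disc lies
in $\mathcal N$. Its point in Lemma \ref{incl} is
$\e\RR'(\RR^nz+v')+O(|\e|^{3/2})$. Now
\[
|\RR^nz+v'|^2\le|z|^2-2c_0|z|+|v|^2\le\max\big(|v|^2,\ R^2-2c_0R+|v|^2\big)<R^2 .
\]
Hence the new disc is admissible. By induction, every finite word of symbols is
realized by an orbit.

Let $\mathcal N_n$ be the compact set of points of $\mathcal N$ which
$P_\e^nG_\e$ maps into $\mathcal N$, with the intermediate iterates in the box. In
the box, $|x|$ grows by a factor of at least $1/\la$ at each step. So for small
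$r_1$ the sets $\mathcal N_n$ are disjoint, and $P_\e^nG_\e$ is the first return
map to $\mathcal N$ on $\mathcal N_n$. Let $\mathcal K$ be the set of points all
of whose forward and backward returns lie in the finitely many $\mathcal N_n$
that correspond to allowed symbols. This set is compact, and the coding is
continuous. The image of the coding is closed and shift invariant, and it
contains every finite word. It is therefore the full shift.

Finally, restrict to the symbols $0\le j<n_*$. The return map then has entropy at
least $\ln n_*$, and the return times are $O(n_*)$. Abramov's formula gives the
stated bound. $\Box$

\section{Arnold Diffusion Along the Homoclinic Tubes}

\begin{theorem}\label{diff}
In the setting of Theorem \ref{symb}, suppose that $d\geq1$. There is $\dl_0>0$
with the following property. For all sufficiently small $\e\neq0$, every
neighborhood of $\Ga_\e$ in the level $H=E_0$ contains an initial point whose
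orbit satisfies
\[
|I(q(t))-I(q(0))|>\dl_0\qquad\text{for some }t>0 .
\]
The constant $\dl_0$ does not depend on $\e$.
\end{theorem}

The condition $d\geq1$ holds for all $a$ when $N$ is even, and for
$a<\tan\be_M$ when $N$ is odd. In particular it holds for every $N\geq4$ in the
amplitude range considered in \cite{Li03}.

Proof: Use the tube of Lemma \ref{control}. For $0\le n<n_0$,
\[
S_\e T_\e^n\z=S_0T_0^n\z+\e\big(v+O(|\z|+|\e|)\big).
\]
Moreover $|S_0T_0^n\z|=|\z|$ and $S_0T_0^n\z=\RR'\RR^n\z+O(|\z|^2)$. Take the
inner product with the unit vector in the direction of $S_0T_0^n\z$, or of $\e v$
if $\z=0$, and apply Lemma \ref{control}. If $r_2$ is small, this gives
\begin{equation}\label{out}
\max_{0\le n<n_0}|S_\e T_\e^n\z|\geq|\z|+c|\e|\qquad\text{for all }|\z|\le r_2/2 .
\end{equation}

The forms $K_l$ of the elliptic modes are all negative definite. Hence, on
$\{x=0\}\cup\{y=0\}$,
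\[
H_0=E_0+\Om(I-I_0)-\sum_{l>k}b_l|\z_l|^2+\text{higher order terms},\qquad b_l>0 .
\]
So on these manifolds, in the level $H=E_0$ and for $|\z|\le r_2$, we have
$|I-I_0|\geq c_1|\z|^2-O(|\e|)$ with $c_1>0$. Put $\dl_0=c_1r_2^2/10$.

Suppose that the conclusion fails for some neighborhood, which we may take to be
small. Let $\mathcal F$ be the closure of its forward orbit. Then $\mathcal F$ is
forward invariant, and $|I-I_0|\le\dl_0+O(|\e|)$ on it. Thus a point of
$\mathcal F$ on $\{x=0\}\cup\{y=0\}$ with $|\z|\le r_2$ in fact has
$|\z|\le r_2/3$. Define
\[
\mathcal A=\big\{\z:\ |\z|\le r_2,\ (x,0,\z)\in\mathcal F\ \text{for all }|x|\le r\big\}.
\]
This set is compact and lies in $|\z|\le r_2/3$. The unstable fibers contract in
backward time, so $\mathcal A$ contains a neighborhood of $0$. They expand in
forward time, so $T_\e\mathcal A\subset\mathcal A$.

Let $\z\in\mathcal A$. Then $\mathcal F$ contains a point $(0,y',S_\e\z)$ together
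with its iterates. Each application of $T_\e$ or $S_\e$ changes $|\z|$ by
$O(|\e|)$, so by induction $|T_\e^nS_\e\z|\le r_2/3$ for all $n\geq0$. Apply Lemma
\ref{incl} to the flat disc over $\z$, and let $n\to\infty$. It shows that every
limit point of the sequence $T_\e^nS_\e\z$ belongs to $\mathcal A$.

Let $\mathcal V$ be the interior of $\mathcal A$. The open set
$\bigcup_{n\ge0}T_\e^nS_\e\mathcal V$ has finite volume and is mapped into itself
by the volume preserving map $T_\e$. By the Poincar\'e recurrence theorem,
recurrent points are dense in $S_\e\mathcal V$. We have just shown that they
belong to $\mathcal A$. Since $\mathcal A$ is closed and $S_\e$ is an open map, it
follows that $S_\e\mathcal V\subset\mathcal V$. Likewise
$T_\e\mathcal V\subset\mathcal V$. Thus $\mathcal V$ is a nonempty subset of
$|\z|\le r_2/3$ which both maps send into itself. This contradicts (\ref{out}).
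$\Box$

\begin{remark}\rm
When $N=3$, the tube of \cite{Li03} is asymptotic to an invariant annulus, and
Silnikov's theorem applies. Inequality (\ref{out}) shows that this picture fails
near the tube constructed here as soon as $d\geq1$: no nonempty subset of
$|\z|\le r_2/2$ is mapped into itself by both $T_\e$ and $S_\e$. This is the
reason why a symbol in Theorem \ref{symb} prescribes the number of turns only to
within $n_0$.
\end{remark}

\section{Conclusion}

Transversal homoclinic tubes exist for every lattice size, every nonzero
perturbation in the family, every value of $\om$, and any number of unstable
modes. Near them there is symbolic dynamics in every dimension, and there is
diffusion whenever an elliptic mode is present.

Three questions remain open. We have not treated the exceptional amplitudes
themselves, and by Remark \ref{exc} some of them are not accessible through the
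first order Melnikov function along the uniform solution's homoclinic orbits. The
coding in Theorem \ref{symb} is a semiconjugacy, and we do not describe its
fibers. Finally, Theorem \ref{diff} gives a drift of fixed size, but it
prescribes neither the direction of the drift among the elliptic modes nor the
time that it takes.

\end{document}
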